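\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{construction}[lemma]{Construction}
\newcommand{\Nb}{\overline{N}}
\newcommand{\one}{\mathbf{1}}

\title{The Discrepancy Threshold for $K_r$-Tilings\\ with Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta_{r,q}$ be the minimum degree threshold above which every $q$-edge-colored graph has a $K_r$-tiling with linear discrepancy. Chan, Cheng, Gishboliner and Li found $\delta_{r,q}$ for $q\ge\binom r2$ and asked for the remaining values. We determine $\delta_{r,q}$ for all $r\ge3$ and $q\ge2$, in terms of an explicit finite family of linear programs. It follows that $\delta_{r,q}=\frac r{r+1}$ if and only if a multiple of $q$ lies in $[\binom r2,\binom{r+1}2]$. For large $r$, we show that $\delta_{r,q}=\frac{r-1}r$ if and only if $b(q-b)\ge(r-1)q$, where $b$ is the remainder of $\binom r2$ modulo $q$. The threshold lies strictly between these extremes for $\Theta(r\log r)$ values of $q$, and we give it in closed form for all but $O(r\log\log r)$ of them.
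\end{abstract}

\section{Introduction}

Given an edge-colored graph, when can one find a spanning subgraph of a prescribed kind in which some color receives noticeably more than its share of the edges? For spanning trees of complete graphs this was studied by Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}. Minimum degree versions of the question have since been considered for Hamilton cycles \cite{BCJP,FHLT}, their powers \cite{Bradac}, tilings \cite{BCPT,BCG} and perfect matchings in hypergraphs \cite{Han}.

Our subject is \emph{$K_r$-tilings}, that is, partitions of the vertex set into $r$-cliques. By the Hajnal--Szemer\'edi theorem \cite{HS}, an $n$-vertex graph with $r\mid n$ has a $K_r$-tiling if its minimum degree is at least $\frac{r-1}rn$, and this bound is sharp.

\begin{definition}[Discrepancy, $\delta_{r,q}$]
A $q$-edge-colored graph $F$ has \emph{discrepancy} $t$ if its most frequent color is used on $(e(F)+t)/q$ edges. For $r\ge3$ and $q\ge2$, the threshold $\delta_{r,q}$ is the infimum of the numbers $\delta$ with the following property. For some $\zeta>0$ and all large multiples $n$ of $r$, every $q$-edge-colored $n$-vertex graph of minimum degree at least $\delta n$ has a $K_r$-tiling of discrepancy at least $\zeta n$.
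\end{definition}

Clearly $\delta_{r,q}\ge\frac{r-1}r$. Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} proved that $\delta_{r,2}=\frac r{r+1}$. For more colors, the best known results are due to Chan, Cheng, Gishboliner and Li.

\begin{theorem}[{\cite[Theorems 1.5--1.8]{CCGL}}]\label{thm:known}
Let $r\ge3$ and $q\ge2$. Then $\delta_{r,q}\le\frac r{r+1}$, with equality if a multiple of $q$ lies in $[\binom r2,\binom{r+1}2]$. If $q>\binom{r+1}2$, then $\delta_{r,q}=\max\{\frac{r-1}r,\frac12+\frac{r(r-1)}{4q}\}$.
\end{theorem}

For large $r$ this leaves open almost all $q<\binom r2$, and \cite[Problem 1.9]{CCGL} asks for these values. Throughout the paper we write
\[
\binom r2=aq+b\quad(0\le b<q),\qquad m=a+1,\qquad \lambda=\frac1q\binom r2=a+\frac bq .
\]
The interval $[\binom r2,\binom{r+1}2]$ contains no multiple of $q$ exactly when
\begin{equation}\label{star}
b\ge1\quad\text{and}\quad q-b>r. \tag{$\star$}
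\end{equation}

Our main result determines every $\delta_{r,q}$. The extremal graphs are built from the following objects.

\begin{definition}[Windmill]\label{def:windmill}
The graph $W_{k,t}$ consists of a $(k-2)$-clique $Z$, the \emph{hub}, and $t\ge1$ disjoint edges $x_iy_i$, the \emph{blades}, whose ends are joined to all of $Z$. We write $Q_i=Z\cup\{x_i,y_i\}$.

A \emph{windmill} is a $q$-edge-colored copy $W$ of $W_{r,t}$ in which all blades have the same color and, for each $z\in Z$, the multiset of the colors of $zx_i$ and $zy_i$ does not depend on $i$. Let $\rho_c$ be the number of edges of color $c$ in $Q_i$, and for $w\in Q_i$ let $\psi_c(w)$ be the number of these edges that contain $w$. Neither number depends on $i$.

The \emph{value} of $W$ is the largest $\delta$ for which there are weights $u:V(W)\to\mathbb R_{\ge0}$ such that
\begin{enumerate}
\item[\rm(W1)] the total weight is at least $\delta$;
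\item[\rm(W2)] for every vertex $w$, the set $V(W)\setminus N_W(w)$ has weight at most $1-\delta$;
\item[\rm(W3)] $r\sum_wu(w)\psi_c(w)\le\rho_c+\lambda$ for every color $c$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $q\ge2$, we have $\delta_{r,q}=\max\{\frac{r-1}r,\omega_{r,q}\}$, where $\omega_{r,q}$ is the largest value of a windmill with at most $2^{r-2}$ blades. In particular, $\delta_{r,q}$ is rational and computable.
\end{theorem}

For nearly all $q$ the optimization can be carried out explicitly. Assuming \eqref{star}, put
\[
\Delta=\min\{r-1,bm\},\qquad p^*=\frac{\Delta-b(q-b)/q}{(r+1)\Delta-2bm},\qquad \delta^*=\frac{r-1+p^*}r .
\]

\begin{theorem}\label{thm:formula}
If \eqref{star} holds, then $\delta_{r,q}\le\max\{\frac{r-1}r,\delta^*\}<\frac r{r+1}$. The first inequality is an equality in each of the following cases:
\begin{enumerate}[(a)]
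\item $b(q-b)\ge(r-1)q$, in which case $\delta_{r,q}=\frac{r-1}r$;
\item $bm\le r-1$, in which case $\delta_{r,q}=\frac{r-1}r+\frac1{2qm}$;
\item $b\mid r-1$ or $a=0$;
\item $m\ge(6+2r/b)\lceil\log_2b\rceil$.
\end{enumerate}
\end{theorem}

Thus the sufficient condition for $\delta_{r,q}=\frac r{r+1}$ in Theorem \ref{thm:known} is also necessary. The case $a=0$ recovers the last part of that theorem. The two smallest open cases fall under (b), which gives $\delta_{5,8}=\frac{133}{160}$ and $\delta_{5,9}=\frac{149}{180}$. For large $r$ we also characterize the other extreme.

\begin{theorem}\label{thm:bottom}
For all sufficiently large $r$ and all $q\ge2$, we have $\delta_{r,q}=\frac{r-1}r$ if and only if $b(q-b)\ge(r-1)q$.
\end{theorem}

\begin{corollary}\label{cor:count}
As $r\to\infty$, we have $\delta_{r,q}=\frac{r-1}r$ for all but $O(r\log r)$ values of $q$. There are $\Theta(r\log r)$ values of $q$ with $\frac{r-1}r<\delta_{r,q}<\frac r{r+1}$, and all but $O(r\log\log r)$ of them satisfy $\delta_{r,q}=\delta^*$.
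\end{corollary}

For the exceptional values of $q$, our answer is the finite optimization in Theorem \ref{thm:main} and not a closed formula. Proposition \ref{prop:examples} shows that $\delta^*$ can be too large there, and that windmills with several blades can be necessary. This suggests the following arithmetic question.

\begin{problem}
For which pairs $(r,q)$ satisfying \eqref{star} is $\omega_{r,q}=\delta^*$?
\end{problem}

\paragraph{Notation:} We identify the color $c$ with the unit vector $e_c\in\mathbb Z^q$. For a coloring $f$, the \emph{profile} of a subgraph $F$ is $f(F)=\sum_{e\in E(F)}f(e)$. For a vertex $v$ of a clique $K$, we put $d_K(v)=\sum_{w\in K-v}f(vw)$. Vectors are compared coordinatewise, and $\one$ is the all-ones vector. For a function $h$ on vertices, $h(S)=\sum_{v\in S}h(v)$. Thus in a windmill $\psi(w)=d_{Q_i}(w)$ and $\psi(Q_i)=2\rho$. We write $N(S)$ for the set of common neighbors of $S$, and also for the graph it induces. The \emph{non-neighbors} of $v$ form the set $\Nb(v)=V(G)\setminus N(v)$; note that they include $v$ itself.

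\section{Extremal Constructions}

In \cite[Section 2]{CCGL}, a balanced blowup of a colored $K_r$ is joined to an independent set, each of whose vertices sees a single color. We keep the independent set and replace the rest by a weighted blowup of a windmill.

\begin{construction}\label{con}
Let $W$ be a windmill of value $\delta$. Take rational weights $u$ satisfying {\rm(W1)--(W3)}, scaled down so that their sum is $\delta$. Define $\alpha\in\mathbb Q^q_{\ge0}$ by
\[
r(r-1)\alpha=\rho+\lambda\one-r\sum_wu(w)\psi(w).
\]
Summing coordinates gives $\sum_c\alpha_c=1-\delta$. For a suitably divisible $n$, replace each $w\in V(W)$ by an independent set of size $u(w)n$, and each edge by a complete bipartite graph of the same color. Add an independent set $Y=Y_1\cup\dots\cup Y_q$ with $|Y_c|=\alpha_cn$, and join $Y_c$ in color $c$ to every vertex outside $Y$.
\end{construction}

\begin{lemma}\label{lem:lower}
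If some windmill has value $\delta$, then $\delta_{r,q}\ge\delta$.
\end{lemma}
\begin{proof}
Let $(G,f)$ be given by Construction \ref{con}. It has $n$ vertices, and $\delta(G)\ge\delta n$ by (W2). Extend $\psi$ to $G$ by giving each copy of $w$ the vector $\psi(w)$, and each vertex of $Y_c$ the vector $(r-1)e_c$. An $r$-clique $K$ of $G$ is either a copy of some $Q_i$, or arises from a copy of some $Q_i-w$ by adding a vertex of $Y$. In both cases $f(K)=\psi(K)-\rho$. So every $K_r$-tiling has profile $\psi(V(G))-\frac nr\rho=\frac nr\lambda\one$, and hence discrepancy $0$.
\end{proof}

For the rest of this section we assume \eqref{star}. Then $q\ge r+2$, and
\begin{equation}\label{eq:basic}
m\le\frac r2,\qquad bm\le\binom r2,\qquad mq=\binom r2+q-b>\binom{r+1}2 .
\end{equation}
In particular, the denominator of $p^*$ is positive. The inequality $p^*<\frac1{r+1}$ is equivalent to $(r+1)(q-b)>2mq$, that is, to $q-b>r$. Hence $\delta^*<\frac r{r+1}$.

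Whenever the vertices of $K_r$ carry weights, the weight of an edge is the sum of the weights of its ends. A \emph{$\tau$-system} consists of nonnegative vertex weights $\sigma$ on $K_r$ with sum $1$, together with $b$ disjoint sets of edges, each having at most $m$ edges and total weight at least $\tau$.

\begin{lemma}\label{lem:system}
Suppose that a $\tau$-system exists. If $\tau>1-b/q$, then some windmill has value greater than $\frac{r-1}r$. If $\tau=\Delta/b$ and $p^*\ge0$, then some windmill has value at least $\delta^*$.
\end{lemma}
\begin{proof}
Give the $b$ sets the colors $1,\dots,b$. Extend this to a coloring of $K_r=W_{r,1}$ with $\rho_c=m$ for $c\le b$ and $\rho_c=a$ for $c>b$. For $0\le p\le\frac1{r+1}$, let $s=1-(r+1)p$ and $u(w)=(1-p-s\sigma(w))/r\ge0$. Then (W1) and (W2) hold with $\delta=(r-1+p)/r$, and
\[
r\sum_wu(w)\psi_c(w)-\rho_c=(1-2p)\rho_c-s\sum_w\sigma(w)\psi_c(w).
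\]
For $c>b$ this is at most $a<\lambda$. So (W3) holds provided that $(1-2p)m-s\tau\le\lambda$. If $\tau>1-b/q=m-\lambda$, this is true for small $p>0$. If $\tau=\Delta/b$, it is an equality at $p=p^*$.
\end{proof}

\begin{lemma}\label{lem:exact}
In cases (b), (c) and (d) of Theorem \ref{thm:formula} there is a $(\Delta/b)$-system.
\end{lemma}
\begin{proof}
If $b\mid\Delta$, put all the weight on one vertex and take $b$ edge-disjoint stars with $\Delta/b$ edges at that vertex. If $a=0$, then $b=\binom r2$ and $\Delta/b=2/r$, so we can take uniform weights and single edges. This leaves case (d) with $b\ge2$.

Let $L=\lceil\log_2b\rceil$ and $h=\lceil2b/r\rceil$. For each $0\le j<L$, give weight $2^j$ to either $h$ or $h+1$ vertices. Since $2^L\ge b$, we can make these choices so that the total weight $\Omega$ is divisible by $b$. The number $k$ of vertices used satisfies
\[
k\le(2+2b/r)L\le bm/r<r/2 .
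\]
The other vertices get weight $0$. We distribute the edges of positive weight among $b$ classes. The \emph{spread} is the difference between the weights of the heaviest and the lightest class.

First deal out the edges with two ends of positive weight cyclically, in order of decreasing weight. The class sizes then differ by at most $1$, and the spread is at most $2^L$. Next perform rounds $j=L-1,\dots,0$. In round $j$, take the edges joining a vertex of weight $2^j$ to a vertex of weight $0$, and add them one at a time to a currently lightest class. There are at least $h(r-k)\ge b$ such edges.

Suppose that the spread is at most $2^{j+1}$ before round $j$. While it exceeds $2^j$, each step leaves the maximum weight unchanged and brings one more class within $2^j$ of it. Once the spread is at most $2^j$, it stays so. Hence it is at most $2^j$ after the round. It also follows that the numbers of edges received by two classes in this round differ by at most $3$.

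At the end the spread is at most $1$, and the total edge weight $(r-1)\Omega$ is divisible by $b$. So every class has weight $(r-1)\Omega/b$. Each class has at most $kr/b+1+3L\le(6+2r/b)L\le m$ edges. Dividing the weights by $\Omega$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:strict}
If $r$ is sufficiently large and $b(q-b)<(r-1)q$, then some windmill has value greater than $\frac{r-1}r$.
\end{lemma}
\begin{proof}
If $b\le r-1$, then single edges at a vertex of weight $1$ form a $1$-system, and Lemma \ref{lem:system} applies. So let $b\ge r$. Then $\Delta/b=(r-1)/b>1-b/q$, so by Lemmas \ref{lem:system} and \ref{lem:exact} we may assume that $a\ge1$ and $m=O(\log r)$.

Write $\min\{b,q-b\}=r-1+j$, where $j\ge1$. As $b(q-b)\ge(r-1+j)q/2$, we have $j<r$. The hypothesis is equivalent to $jq<(r-1+j)^2$. Since $q\ge\binom r2/m$, this gives first $j=O(\log r)$, and then
\begin{equation}\label{eq:j}
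jq<r^2+O(r\log r).
\end{equation}

\paragraph{Case 1: $q-b=r-1+j$.} By \eqref{eq:j} we have $j<2m+o(1)$, so $j\le2m$. Let $k=r-2a$. Give weight $2$ to $\lfloor k/2\rfloor$ vertices and weight $0$ to $\lfloor k/2\rfloor+2a$ vertices. If $k$ is odd, give weight $1$ to the remaining vertex. The total edge weight is $k(r-1)=2mb+2aj$.

If $k$ is odd, pair each edge of weight $3$ with an edge of weight $1$, and discard the other $2a$ edges of weight $1$. These pairs, and the single edges of weight $2$ or $4$, are our \emph{pieces}. Their total weight is at least $2mb$, and $(\frac14-o(1))r^2$ of them have weight $2$.

We form $b$ classes of weight exactly $2m$. If $m$ is odd, then $m\ge3$ and $b\le r^2/6$, and we begin by giving each class a piece of weight $2$. We then fill the classes with pieces of weight $4$ while these last, and finish with pieces of weight $2$. Each class has at most $m$ edges, so we obtain a $(2m/k)$-system. Lemma \ref{lem:system} applies, because
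\[
2mq-k(q-b)=r(r-1)-(r-2m)(r-1+j)\ge2m(2m-1)>0 .
\]

\paragraph{Case 2: $b=r-1+j$.} Now $aq=r^2/2-O(r)$, so \eqref{eq:j} gives $j\le2a$. Split the colors $1,\dots,b-1$ into $j$ groups, each of size at least
\[
\Big\lfloor\frac{r-2+j}j\Big\rfloor\ge\frac{r-1}{2a}>\frac qb .
\]
To a group $c_1,\dots,c_\ell$ assign hub vertices $z_1,\dots,z_{\ell-1}$. This uses $b-1-j=r-2$ vertices in all. For every way of marking one color in each group, create a blade $x_iy_i$ of color $b$. If $c_k$ is the marked color of a group, give $(z_hx_i,z_hy_i)$ the colors $(c_h,c_{h+1})$ for $h<k$, and $(c_{h+1},c_h)$ for $h\ge k$. As $m\ge2$, we can color the hub so that $\rho_c=m$ for $c\le b$ and $\rho_c=a$ for $c>b$.

This is a windmill, with $t$ blades say. The vertex $x_i$ sees every unmarked color $c\le b$, so $\frac1t\sum_i\psi_c(x_i)>1-b/q$ for all $c\le b$. For small $p\ge0$, put
\[
u(z)=\frac{1-p}r\quad(z\in Z),\qquad u(x_i)=p,\qquad u(y_i)=\frac1t\Big(\frac{1-p}r+p\Big)-p .
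\]
Then (W1) and (W2) hold with $\delta=(r-1+p)/r$. At $p=0$ we have $r\sum_wu(w)\psi(w)=2\rho-\frac1t\sum_i\psi(x_i)$, so all inequalities in (W3) are strict. They therefore persist for small $p>0$.
\end{proof}

\section{The Key Lemmas}

Here we collect the ingredients of the upper bounds. The central one is Lemma \ref{lem:main}, which is proved in Section \ref{sec:structure}.

\subsection{Templates and Cleaning}

The template method originates in \cite{BCPT}, and we use the version of \cite{CCGL}. An even cycle is \emph{balanced} if its two perfect matchings have the same profile. A \emph{$K_r$-template} is an $(r-2)$-clique $S$ together with a cycle of length $4$ or $6$ in $N(S)$ that is not balanced.

\begin{lemma}[{\cite[Lemma 3.4]{CCGL}}]\label{lem:clean}
Given $r\ge3$, $q\ge2$ and $\xi>0$, there is $\zeta>0$ with the following property. Let $n$ be a large multiple of $r$, and let $G$ be a $q$-edge-colored $n$-vertex graph with $\delta(G)\ge(\frac{r-1}r+\xi)n$. Suppose that in every $K_r$-tiling of $G$, every color has less than a $(\frac1q+\zeta)$-fraction of the edges. Then $G$ has a subgraph $G'$ without $K_r$-templates such that $|G'|\ge(1-\xi)n$, $\delta(G')\ge\delta(G)-\xi n$, and $G-V(G')$ has a $K_r$-tiling.
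\end{lemma}

\subsection{Graphs with No Templates}

The next lemma says that, without templates, a nearly balanced tiling forces a weighted windmill.

\begin{lemma}[Main lemma]\label{lem:main}
Assume \eqref{star}. Let $(G,f)$ be a $q$-edge-colored $n$-vertex graph with $\delta(G)\ge\frac{r-1}rn+3$ and no $K_r$-template. Let $\mathcal T$ be a $K_r$-tiling of $G$, and suppose that $\mu=\frac rnf(\mathcal T)$ satisfies $a<\mu_c<a+1$ for every color $c$. Then there is a windmill with at most $2^{r-2}$ blades and weights $u\ge0$ such that {\rm(W1)} and {\rm(W2)} hold with $\delta=\delta(G)/n$, and $r\sum_wu(w)\psi(w)\le\rho+\mu$.
\end{lemma}

\subsection{Extremal Properties of Windmills}

\begin{lemma}\label{lem:upper}
If \eqref{star} holds, then every windmill has value at most $\max\{\frac{r-1}r,\delta^*\}$.
\end{lemma}
\begin{proof}
Let $W$ have value $\delta=(r-1+p)/r$ with $p>0$, witnessed by weights $u$ with sum $\delta$. Put $\beta=1-\delta=(1-p)/r$. Every vertex has a non-neighbor in $Q_1$, so $\delta\le r\beta$. Equivalently, $s:=1-(r+1)p\ge0$.

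Let $B$ be a set of $b$ colors with the largest values of $\rho_c$, and let $E=\sum_{c\in B}\rho_c$. Either $\rho_c\ge m$ for all $c\in B$, or $\rho_c\le a$ for all $c\notin B$. In both cases $E\ge bm$. Put $\Delta'=\min\{r-1,E\}$ and $h(w)=\Delta'-\sum_{c\in B}\psi_c(w)\ge0$. Then $h(Q_i)=r\Delta'-2E$ for every $i$, so $h(x_i)+h(y_i)$ does not depend on $i$.

By (W2), independent sets have weight at most $\beta$. This applies to each hub vertex, and to the set consisting of a heavier end of each blade. Therefore
\begin{equation}\label{eq:h}
\sum_wu(w)h(w)\le\beta h(Q_1)=\beta(r\Delta'-2E).
\end{equation}
Summing (W3) over $c\in B$ and using \eqref{eq:h}, we get
\[
b\lambda\ge r\delta\Delta'-r\beta(r\Delta'-2E)-E=(1-2p)E-s\min\{r-1,E\}.
\]
The right-hand side is strictly increasing in $E$, because $s\ge0$ and $1-2p-s=(r-1)p>0$. Hence $b\lambda\ge(1-2p)bm-s\Delta$, which rearranges to $p\le p^*$.
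\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:structure}

The argument of \cite{CCGL} finds a large vertex set that spans at most $\binom r2$ colors. This carries no information when $q\le\binom r2$, so we keep track of how often each color appears. We first find a vector $\rho$ and a \emph{potential} $\psi:V(G)\to\mathbb Z^q_{\ge0}$ such that $f(K)=\psi(K)-\rho$ for every $r$-clique $K$, just as in Construction \ref{con}. The profile of a tiling then depends only on the distribution of $\psi$. We control this distribution by a lemma on vertex labelings with a constant sum on cliques, and this is where windmills appear.

\subsection{Components of cliques}

Call a graph $G$ \emph{$(k,D)$-dense} if $|G|>(k-1)D$ and every vertex has at most $D$ non-neighbors. If $S$ is a clique of size $s<k$ in such a graph, then $N(S)$ is $(k-s,D)$-dense. In particular, $S$ extends to a $k$-clique.

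Two $k$-cliques lie in the same \emph{component} if they are linked by a sequence of $k$-cliques in which consecutive members share $k-1$ vertices. Such components were studied by Allen, B\"ottcher and Hladk\'y \cite{ABH} and by Hng \cite{Hng}, and the size estimate below is of the kind used there.

\begin{lemma}\label{lem:components}
Let $G$ be $(k,D)$-dense and let $2\le j\le k$. From any $j$ components of $k$-cliques, we can choose one clique each so that the chosen cliques have at least $k-j$ common vertices. In particular, any two $k$-cliques are linked by a sequence of $k$-cliques in which consecutive members share at least $k-2$ vertices.
\end{lemma}
\begin{proof}
Fix a component, and let $R$ be the set of vertices lying in none of its cliques. Extend one of its cliques to a maximal clique $C$, of size $s\ge k$. Every vertex has a non-neighbor in $C$, and every vertex of $R$ has at least $s-k+2$. So $|G|+(s-k+1)|R|\le sD$, which gives $|R|<D$.

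We now use induction on $k-j$, the case $j=k$ being trivial. If $j<k$, then $jD<|G|$, so some vertex $v$ lies in a clique from each of the $j$ components. Delete $v$ from these cliques and apply the induction hypothesis to their components in $N(v)$.
\end{proof}

\subsection{Labelings with a constant sum}

In this subsection there are no edge colors. Given a labeling $\ell$ of the vertices, the \emph{type} of a clique is the multiset of its labels.

\begin{lemma}[Windmill lemma]\label{lem:windmill}
Let $k\ge3$, and let $G$ be $(k,D)$-dense and $K_{k+1}$-free. Let $\ell$ be a labeling of $V(G)$ by elements of an abelian group, having the same sum on every $k$-clique. Then there are
\begin{enumerate}[(a)]
\item a copy $W$ of some $W_{k,t}$ in $G$, such that each type of $k$-clique in $G$ occurs exactly once among $Q_1,\dots,Q_t$, and
\item a label-preserving map $\pi:V(G)\to V(W)$ with $|\pi^{-1}(\Nb_W(w))|\le D$ for all $w\in V(W)$.
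\end{enumerate}
Moreover, if $Z\cup\{x_1,y_1\}$ and $Z\cup\{x_2,y_2\}$ are $k$-cliques of different types with $|Z|=k-2$, then $W$ can be chosen with hub $Z$ and with $x_1y_1$ as a blade.
\end{lemma}
\begin{proof}
For a $k$-clique $M$, let $U(M)$ be the set of vertices with exactly one non-neighbor in $M$. Every vertex has at least one, so
\begin{equation}\label{eq:U}
|V(G)\setminus U(M)|\le kD-|G|<D .
\end{equation}
A vertex of $U(M)$ can replace its non-neighbor in $M$, so the two have the same label. Hence the type is constant on each component.

Suppose first that there is only one type, and let $W$ be any $k$-clique. Each vertex $v$ has a non-neighbor in $W$ with label $\ell(v)$, as otherwise some $k$-clique would contain this label more often than $W$ does. Let $\pi(v)$ be such a non-neighbor. Then (a) and (b) hold.

Otherwise, Lemma \ref{lem:components} gives cliques $M_i=Z\cup\{x_i,y_i\}$, $i=1,2$, of different types, with $|Z|=k-2$. Two pairs with the same sum are equal or disjoint, so
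\begin{equation}\label{eq:disjoint}
\{\ell(x_1),\ell(y_1)\}\cap\{\ell(x_2),\ell(y_2)\}=\emptyset .
\end{equation}

\begin{claim}\label{claim}
For any such $M_1$ and $M_2$, every $k$-clique containing $x_1$ has the type of $M_1$.
\end{claim}
\begin{proof}
Suppose that $M_3\ni x_1$ has a different type. We use induction on $k$.

Let $k=3$, and write $Z=\{z\}$ and $M_3=\{x_1,x_3,y_3\}$. As in \eqref{eq:disjoint}, the pairs $\{\ell(z),\ell(y_1)\}$ and $\{\ell(x_3),\ell(y_3)\}$ are disjoint. The situation is thus symmetric under exchanging $(z,x_2,y_2)$ with $(x_1,x_3,y_3)$. All degrees exceed $|G|/2$, so some vertex $w$ is adjacent to at least five entries of the list
\[
z,\ z,\ x_1,\ x_1,\ x_2,\ y_2,\ x_3,\ y_3 .
\]
Suppose that $w$ is adjacent to both $z$ and $x_1$. By symmetry we may assume that it is also adjacent to $x_2$. Then $\ell(y_1)=\ell(w)=\ell(y_2)$, contradicting \eqref{eq:disjoint}. So we may assume that $w$ is adjacent to $z$ and to three of the last four entries. Since $G$ is $K_4$-free, these are $x_3$, $y_3$ and, say, $x_2$. Then $\ell(x_1)=\ell(w)=\ell(y_2)$, again contradicting \eqref{eq:disjoint}.

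Let $k\ge4$. Then $|G|>3D$, so by \eqref{eq:U} there is $w\in U(M_1)\cap U(M_2)\cap U(M_3)$. If $w\in N(Z)$, then $\ell(w)$ lies in both pairs in \eqref{eq:disjoint}, which is impossible. So $w$ has a non-neighbor $z\in Z$ and is adjacent to the rest of $M_1\cup M_2$. In particular, its non-neighbor $z'\in M_3$ is not $x_1$. As $\ell(z)=\ell(w)=\ell(z')$, the cliques $M_1-z$, $M_2-z$ and $M_3-z'$ contradict the induction hypothesis in $N(w)$.
\end{proof}

Every $x\in N(Z)$ lies in a $k$-clique containing $Z$, and this clique differs in type from $M_1$ or from $M_2$. By the claim, all $k$-cliques containing $x$ have the same type. Also $|N(Z)|\ge|G|-(k-2)D>D$, so by \eqref{eq:U} the set $N(Z)$ meets $U(M)$ for every $k$-clique $M$. Hence every type is the type of a clique containing $Z$.

Choose one such clique $Q_i=Z\cup\{x_i,y_i\}$ for each type, with $Q_1=M_1$. By \eqref{eq:disjoint}, no label occurs on two of the edges $x_iy_i$. So these edges are disjoint, and we obtain a graph $W$ as in (a).

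To define $\pi$, let $v\in V(G)$, and let $Z_v$ be the set of hub vertices with label $\ell(v)$. If $v$ has a non-neighbor in $Z_v$, let $\pi(v)$ be one. Otherwise $Z_v\cup\{v\}$ extends to a $k$-clique, so $\ell(v)$ occurs on a unique blade $x_iy_i$.

In the latter case, suppose that $v$ is adjacent to some $x_j$. Then $Z_v\cup\{v,x_j\}$ extends to a $k$-clique, which has the type of $Q_j$ by the claim. This forces $\ell(y_j)=\ell(v)$ and $j=i$. The same holds with $x_j$ and $y_j$ exchanged. Moreover, $v$ is not adjacent to both $x_i$ and $y_i$. Indeed, $Z_v\cup\{v,x_i,y_i\}$ would then extend to a clique of the type of $Q_i$, although it contains the label $\ell(v)$ more often than $Q_i$ does. So we can put $\pi(v)=y_i$ if $v$ is adjacent to $x_i$, and $\pi(v)=x_i$ if $v$ is adjacent to $y_i$. If neither holds, let $\pi(v)$ be an end of $x_iy_i$ with label $\ell(v)$.

The map $\pi$ preserves labels, and $\pi(N_G(w))\subseteq N_W(w)$ for every $w\in V(W)$. Thus $\pi^{-1}(\Nb_W(w))\subseteq\Nb_G(w)$, which gives (b).
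\end{proof}

\subsection{The potential}

From now on $(G,f)$ is as in Lemma \ref{lem:main}, and $D=n-\delta(G)$. Then $G$ is $(r+1,D)$-dense. The letter $M$ always denotes an $(r+1)$-clique. A vertex is \emph{monochromatic in $M$} if all its edges in $M$ have one color. A color \emph{spans} $M$ if every vertex of $M$ lies in an edge of $M$ of that color. We use two facts from \cite{CCGL}, the second of which goes back to \cite{BCPT} for two colors.

\begin{lemma}[{\cite[Lemmas 4.4 and 4.23]{CCGL}}]\label{lem:bowtie}
The following hold in $(G,f)$.
\begin{enumerate}[(a)]
\item Let $Z$ be an $(r-1)$-clique and let $z\in Z$. Then the vector $\gamma(z):=f(zx)+f(zy)-f(xy)$ is the same for all edges $xy$ in $N(Z)$.
\item Every $(r+2)$-clique contains an $(r+1)$-clique all of whose edges have one color.
\end{enumerate}
\end{lemma}

In \cite{CCGL}, part (a) is the bowtie lemma and is stated for disjoint edges. For two edges $xy$ and $x'y$, it says that the $4$-cycle $zxyx'$ in $N(Z-z)$ is balanced. We record some consequences, which are close to the color transfer lemmas of \cite{CCGL}.

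\begin{lemma}\label{lem:transfer}
Let $Z$ be an $(r-1)$-clique. For $i=1,2$, let $x_iy_i$ be an edge of color $c_i$ in $N(Z)$, and let $M_i=Z\cup\{x_i,y_i\}$.
\begin{enumerate}[(a)]
\item We have $f(M_i)=f(Z)+\gamma(Z)+re_{c_i}$, and $d_{M_i}(z)=d_Z(z)+\gamma(z)+e_{c_i}$ for $z\in Z$.
\item If $c_1\ne c_2$, then each $\gamma(z)$ is a unit vector, and $zx_i$ or $zy_i$ has color $c_i$. Hence $c_i$ spans $M_i$.
\item If $y_1=y_2$, then either $f(x_1w)=f(x_2w)$ for all $w\in Z\cup\{y_1\}$, or $x_i$ is monochromatic in $M_i$ for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition of $\gamma$. In (b), we have $\gamma(z)\ge-e_{c_1}$ and $\gamma(z)\ge-e_{c_2}$, so $\gamma(z)$ is a nonnegative integer vector with coordinate sum $1$. In (c), Lemma \ref{lem:bowtie}(a) shows that $f(x_1w)-f(x_2w)$ does not depend on $w$. If this vector is nonzero, it determines both colors.
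\end{proof}

By (c), in each component of $(r+1)$-cliques, either every clique has a monochromatic vertex, or all cliques are isomorphic as colored graphs.

\begin{lemma}\label{lem:profile}
Suppose that the $(r+1)$-cliques do not all have the same profile. Then there are a vector $\rho$ and, for each $M$, a color $c(M)$ spanning $M$, such that $f(M)=\rho+re_{c(M)}$.
\end{lemma}
\begin{proof}
\textbf{Case 1: some $M_0$ has a monochromatic vertex $v$.} Let $\rho=f(M_0-v)$. Call $M$ \emph{good} if $f(M)=\rho+re_c$ for a color $c$ spanning $M$. Then $M_0$ is good.

We claim that if $M_1$ is good and has a monochromatic vertex, then every $M_2$ with $|M_1\cap M_2|\ge r-1$ is good. Use the notation of Lemma \ref{lem:transfer}. The color $c$ at the monochromatic vertex is the only color spanning $M_1$. If $c_1\ne c_2$, then $c_1=c$, $f(M_2)=\rho+re_{c_2}$, and $c_2$ spans $M_2$. If $c_1=c_2$, then $f(M_2)=f(M_1)$ and $d_{M_2}(z)=d_{M_1}(z)$ for all $z\in Z$. Either the monochromatic vertex lies in $Z$ and remains monochromatic in $M_2$, or $c_2=c_1=c$. In both cases $c$ spans $M_2$. This proves the claim.

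It follows that a component with one good clique consists of good cliques. In the component of $M_0$, all cliques are good and have a monochromatic vertex. By Lemma \ref{lem:components} and the claim, every other component contains a good clique. So all cliques are good.

\medskip\noindent
\textbf{Case 2: no $M$ has a monochromatic vertex.} Now replacing one vertex of a clique by another preserves all colors. Suppose that $f(M)\ne f(M')$. By Lemmas \ref{lem:components} and \ref{lem:transfer},
\begin{equation}\label{eq:diff}
f(M)-f(M')=r(e_c-e_{c'}),
\end{equation}
where $c$ spans $M$ and $c'$ spans $M'$.

We show that $c$ does not depend on $M'$. Let $M''$ also satisfy $f(M'')\ne f(M)$. By Lemma \ref{lem:components}, after moving the three cliques within their components, we may assume that they contain a common $(r-2)$-clique $S$. Consider the triangles $T=M\setminus S$ and $T'=M'\setminus S$ in the $(3,D)$-dense graph $N(S)$. Their components in $N(S)$ contain triangles $zx_1y_1$ and $zx_2y_2$, respectively. Applying Lemma \ref{lem:transfer} with $Z=S\cup\{z\}$, we see that at least two edges of $zx_1y_1$ have color $c$. This triangle has the same profile as $T$. So $c$ is the majority color of $T$, and the same argument applies to $M''$.

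Define $c(M)=c$. By \eqref{eq:diff}, the vector $f(M)-re_{c(M)}$ is the same for any two cliques with different profiles. As there are at least two profiles, it is the same for all cliques.
\end{proof}

\begin{lemma}[Potential lemma]\label{lem:potential}
In the setting of Lemma \ref{lem:profile}, the vector $\psi(v):=d_M(v)-e_{c(M)}$ does not depend on the clique $M\ni v$. It is nonnegative and has coordinate sum $r-1$. For every $M$ and every $r$-clique $K$,
\begin{equation}\label{eq:psi}
\psi(M)=2\rho+(r-1)e_{c(M)}\qquad\text{and}\qquad f(K)=\psi(K)-\rho .
\end{equation}
\end{lemma}
\begin{proof}
We have $d_M(v)-e_{c(M)}=d_M(v)-f(M)/r+\rho/r$. By Lemma \ref{lem:transfer}(a), this is the same for two cliques sharing $r-1$ vertices that include $v$. By Lemma \ref{lem:components}, applied in $N(v)$, it is the same for all $M\ni v$. It is nonnegative because $c(M)$ spans $M$. Summing over $v\in M$ gives the first identity. For the second, extend $K$ to $M=K\cup\{v\}$. Then $\psi(K)=2\rho+re_{c(M)}-d_M(v)=\rho+f(K)$.
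\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Since $\mu_c>a$, each color $c$ appears at least $m$ times in some $(r+1)$-clique. As $mq>\binom{r+1}2$, these cliques cannot all have the same profile. Let $\rho$, $c(M)$ and $\psi$ be given by Lemmas \ref{lem:profile} and \ref{lem:potential}. By \eqref{eq:psi},
\begin{equation}\label{eq:mu}
\frac rn\psi(V(G))=\rho+\mu .
\end{equation}

We first show that $G$ is $K_{r+2}$-free. If not, Lemma \ref{lem:bowtie}(b) gives $\rho=\binom r2e_c$ for some color $c$. The function $h=r-1-\psi_c$ takes nonnegative integer values, and $h(M)\le r-1$ for every $M$ by \eqref{eq:psi}. So in any clique $C$, at most $r$ vertices have $h>0$. These lie in some $M$, and hence $h(C)\le r-1$. Now repeatedly pick a remaining vertex with the largest value of $h$ and delete its non-neighbors. The picked vertices form a clique, so $h(V(G))\le(r-1)D<(r-1)n/r$. Then \eqref{eq:mu} and \eqref{eq:basic} give the contradiction
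\[
\mu_c>(r-1)^2-\binom r2=\binom{r-1}2\ge\lfloor r/2\rfloor\ge a+1 .
\]

Call a vertex an \emph{apex} if all its edges in $G$ have the same color.

\paragraph{Case 1: $G$ has an apex $v$.} Its color equals $c(M)$ for every $M\ni v$. So every $r$-clique $K\subseteq N(v)$ satisfies $f(K)=\rho$, and $d_K(w)=\psi(w)$ for $w\in K$. In particular, $\psi(K)=2\rho$. Apply Lemma \ref{lem:windmill} to $N(v)$, with $k=r$ and $\ell=\psi$, to obtain $W$ and $\pi$.

The cliques $Q_i\cup\{v\}$ have equal profiles, so the blades have equal colors by Lemma \ref{lem:transfer}(a). By Lemma \ref{lem:bowtie}(a), $W$ is a windmill, and its vectors $\rho$ and $\psi$ agree with those of $G$. The type of $Q_i$ is determined by the colors of the $r-2$ edges from $x_i$ to the hub, and each of these has at most two possible colors. So $W$ has at most $2^{r-2}$ blades.

Put $u(w)=|\pi^{-1}(w)|/n$. Then (W1) and (W2) hold. Since $\psi\ge0$, equation \eqref{eq:mu} gives $r\sum_wu(w)\psi(w)=\frac rn\psi(N(v))\le\rho+\mu$.

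\paragraph{Case 2: $G$ has no apex.} Call $v$ \emph{pure of color $c$} if $\psi(v)=(r-1)e_c$. If such a vertex had $c(M)=c$ for all $M\ni v$, it would be an apex. Thus
\begin{equation}\label{eq:pure}
\text{every pure vertex of color $c$ lies in some $M$ with $c(M)\ne c$.}
\end{equation}
The coordinates of $\rho$ sum to $\binom r2<mq$, so some color $c_1$ has $\rho_{c_1}\le a<r-1$. A clique with $c(M)\ne c_1$ has only $\rho_{c_1}$ edges of color $c_1$. So by \eqref{eq:pure}, no vertex is pure of color $c_1$.

The color $c_1$ appears at least $m$ times in some $M$, and then $c(M)=c_1$. Not all profiles are equal, so Lemma \ref{lem:components} gives cliques $M_i=Z\cup\{x_i,y_i\}$ with $|Z|=r-1$, $c(M_1)=c_1$ and $c_2:=c(M_2)\ne c_1$. By Lemma \ref{lem:transfer}, the edge $x_iy_i$ has color $c_i$, and each $\gamma(z)$ is a unit vector.

Let $K^*$ be the colored $r$-clique obtained from $Z$ by adding a new vertex $*$, joined to each $z\in Z$ in color $\gamma(z)$. By Lemma \ref{lem:transfer}(a), $K^*$ has profile $\rho$, and $d_{K^*}(z)=\psi(z)$ for $z\in Z$. Writing $\psi(*)=d_{K^*}(*)=\gamma(Z)$, we have
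\begin{equation}\label{eq:blade}
\psi(Z)+\psi(*)=2\rho,\qquad \psi(x_i)+\psi(y_i)=\psi(*)+(r-1)e_{c_i}.
\end{equation}
The clique $K^*$ will be our windmill. Note that $x_1$ is not pure. Otherwise its color would differ from $c_1$, so all edges from $y_1$ to $Z$ would have color $c_1$, and $y_1$ would be pure of color $c_1$. Likewise $y_1$ is not pure.

Let $\ell(v)$ be the reduction of $\psi(v)$ modulo $r-1$. Two vertices have the same label exactly when they have the same potential or are both pure. By \eqref{eq:psi}, the labels have the same sum on every $M$. By \eqref{eq:blade} and since $x_1,y_1$ are not pure, $M_1$ and $M_2$ have different types. Apply Lemma \ref{lem:windmill} to $G$ with $k=r+1$, obtaining $W$ with hub $Z$ and blade $x_1y_1$, and a map $\pi$. We claim that
\begin{equation}\label{eq:preserve}
\psi(v)=\psi(\pi(v))\qquad\text{whenever }\pi(v)\in M_1 .
\end{equation}

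If this fails, then $\pi(v)$ is a vertex $z\in Z$ that is pure of some color $c$, while $v$ is pure of a color $c'\ne c$. All edges of $K^*$ at $z$ have color $c$. So $\psi_{c'}(*)<r-1$, and all pure vertices of $Z$ have color $c$. By \eqref{eq:pure}, there is $M\ni v$ with $c(M)\ne c'$. The type of $M$ contains that of $Z$, by Lemma \ref{lem:windmill}(a). Hence the non-pure vertices of $M$ contribute at least $\psi_{c'}(Z)$ to $\psi_{c'}(M)$. Using \eqref{eq:psi} and \eqref{eq:blade}, we get
\[
\psi_{c'}(Z)+r-1\le\psi_{c'}(M)=2\rho_{c'}=\psi_{c'}(Z)+\psi_{c'}(*).
\]
This contradiction proves \eqref{eq:preserve}.

Assume without loss of generality that $|\pi^{-1}(y_1)|\le|\pi^{-1}(x_1)|$. Put $u(z)=|\pi^{-1}(z)|/n$ for $z\in Z$, and $u(*)=|\pi^{-1}(y_1)|/n$. By Lemma \ref{lem:windmill}(b), each weight is at most $D/n$. Since $N_W(x_1)=Z\cup\{y_1\}$, the weights sum to at least $1-D/n$. So (W1) and (W2) hold for $K^*$. Finally, $\psi\ge0$ and $\psi(*)\le\psi(x_1)+\psi(y_1)$, so \eqref{eq:preserve} and \eqref{eq:mu} give
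\[
r\sum_{w\in K^*}u(w)\psi(w)\le\frac rn\psi(V(G))=\rho+\mu. \qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Lemma \ref{lem:lower}. If \eqref{star} fails, then $\lceil\lambda\rceil\le\binom{r+1}2/q=\frac{r+1}{r-1}\lambda$. Color $K_r$ so that $\rho_c\le\lceil\lambda\rceil$ for all $c$, and take $u\equiv\frac1{r+1}$. This shows that $\omega_{r,q}\ge\frac r{r+1}$, and the upper bound follows from Theorem \ref{thm:known}.

Now assume \eqref{star}. It suffices to show that $\omega_{r,q}\ge\delta$ whenever $\frac{r-1}r<\delta<\delta_{r,q}$. Let $\xi>0$ be small, with $\delta+\xi<\delta_{r,q}$, and let $\zeta\le\xi$ be given by Lemma \ref{lem:clean}. By the definition of $\delta_{r,q}$, there are arbitrarily large multiples $n$ of $r$ and colored $n$-vertex graphs $G$ with $\delta(G)\ge(\delta+\xi)n$, such that each color has less than a $(\frac1q+\zeta)$-fraction of each $K_r$-tiling. All these fractions are then $\frac1q+O(\xi)$, where the implied constants depend only on $r$ and $q$.

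Let $G'$ be given by Lemma \ref{lem:clean}, so that $\delta(G')\ge\delta|G'|$ and $r$ divides $|G'|$. By the Hajnal--Szemer\'edi theorem, $G'$ has a $K_r$-tiling $\mathcal T$. It extends to a tiling of $G$ by adding at most $\xi n$ cliques, so every coordinate of $\mu=\frac r{|G'|}f(\mathcal T)$ is $\lambda+O(\xi)$. Since $a<\lambda<a+1$, Lemma \ref{lem:main} applies to $G'$ when $\xi$ is small and $n$ is large.

We obtain a windmill with at most $2^{r-2}$ blades, with weights in $[0,1]$ that satisfy (W1) and (W2) for $\delta$, and (W3) up to an error $O(\xi)$. Now let $\xi\to0$. Along a subsequence the windmill is fixed and the weights converge. So this windmill has value at least $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The upper bound follows from Theorem \ref{thm:main} and Lemma \ref{lem:upper}, and we saw after \eqref{eq:basic} that $\delta^*<\frac r{r+1}$. In case (a) we have $p^*\le0$. In the other cases, equality follows from Lemmas \ref{lem:lower}, \ref{lem:system} and \ref{lem:exact}. In case (b) we have $\Delta=bm$, so $p^*=\frac{b\lambda}{(r-1)bm}=\frac r{2qm}$.
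\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bottom}]
Suppose that $b(q-b)\ge(r-1)q$. Then $b\ge1$ and $q-b\ge r$. Moreover, $q-b=r$ would give $b\ge r(r-1)$, which is impossible. So \eqref{star} holds and Theorem \ref{thm:formula}(a) applies. Suppose instead that $b(q-b)<(r-1)q$. Then $\delta_{r,q}>\frac{r-1}r$, by Lemmas \ref{lem:lower} and \ref{lem:strict} if \eqref{star} holds, and by Theorem \ref{thm:known} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
We may ignore the values $q\le r$, so that $m\le r$. If $\delta_{r,q}>\frac{r-1}r$, then $\min\{b,q-b\}<2r$ by Theorem \ref{thm:bottom}. Hence $|jq-\binom r2|<2r$ for some positive $j\in\{a,m\}$. Each $j$ accounts for at most $4r/j+1$ values of $q$, giving $O(r\log r)$ in total.

Conversely, for each $1\le a\le r/8$ there are at least $\lfloor(r-1)/a\rfloor$ values of $q$ with $1\le b\le r-1$. They have $q>2r$ and so satisfy \eqref{star}. By Theorems \ref{thm:formula} and \ref{thm:bottom}, this gives $\Omega(r\log r)$ values with $\frac{r-1}r<\delta_{r,q}<\frac r{r+1}$.

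Finally, if condition (d) of Theorem \ref{thm:formula} fails, then $m=O(\log r)$ or $bm=O(r\log r)$. By the first paragraph, only $O(r\log\log r)$ values of $q$ have $\delta_{r,q}>\frac{r-1}r$ and $m=O(\log r)$. For each $a$ with $\log r\le a\le r$, the condition $bm=O(r\log r)$ leaves $O(1+r\log r/a^2)$ values of $q$, and these sum to $O(r)$.
\end{proof}

We end by showing that Theorem \ref{thm:main} admits neither of the two obvious simplifications.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[(a)]
\item For $(r,q)=(6,12)$, we have $\delta_{r,q}<\delta^*=\frac{157}{184}$.
\item For large $r$ and $q=\binom r2-r$, we have $\delta_{r,q}>\frac{r-1}r$, but every windmill with one blade has value less than $\frac{r-1}r$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Here $b=3$, $m=2$ and $\delta^*>\frac56$. Suppose that a windmill has value $\delta=\delta^*$, and use the notation of the proof of Lemma \ref{lem:upper}. If there are at least two blades, then every vertex outside the hub is a non-neighbor of at least three of $x_1,y_1,x_2,y_2$. So $\delta\le4\beta+\frac43\beta$, which gives $\delta\le\frac{16}{19}<\delta^*$.

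Hence there is one blade, and equality holds throughout that proof. In particular $E=6$. By \eqref{eq:h}, a vertex $w$ with $u(w)<\beta$ has all five of its edges colored from $B$. Such a vertex exists because $\delta<6\beta$, and it is unique because $E<9$. Equality in (W3) now reads
\[
(12\beta-1)\rho_c-6(\beta-u(w))\psi_c(w)=\tfrac54\qquad(c\in B).
\]
As $\beta<\frac16$, this forces $\rho_c\ge2$, and so $\rho_c=2$, for all $c\in B$. The three integers $\psi_c(w)$ are then equal and sum to $5$, a contradiction.

(b) Here $a=1$ and $b=r$, so the first assertion follows from Theorem \ref{thm:bottom}. Suppose that a coloring of $K_r$ has weights $u$ with sum $\delta=\frac{r-1}r$ satisfying (W2) and (W3). Then $\sigma=1-ru$ is nonnegative and has sum $1$. Putting $A_c(w)=\rho_c-1-\psi_c(w)\ge-1$, we can write (W3) as
\begin{equation}\label{eq:A}
\sum_w\sigma(w)A_c(w)\le r/q=o(1).
\end{equation}
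Let $B=\{c:\rho_c\ge2\}$ and $X=\sum_{c\in B}(\rho_c-1)\ge r$. The edges with colors in $B$ form a graph $H$ with $X+|B|\le2X$ edges, and $\sum_{c\in B}A_c(w)=X-\deg_H(w)\ge1$ for every $w$. All but at most two vertices have $\deg_H(w)\le\frac23X+1$. So summing \eqref{eq:A} over $B$ shows that two vertices $w_1,w_2$, with $\sigma(w_1)\ge\sigma(w_2)$, carry $\sigma$-weight $1-o(1)$.

Applying \eqref{eq:A} to a color with $A_c(w_1)\ge1$ gives $\sigma(w_1)-\sigma(w_2)=o(1)$. Some color has $A_c(w_1)+A_c(w_2)\ge1$, and for it the left-hand side of \eqref{eq:A} is at least $\frac12-o(1)$. This is a contradiction.
\end{proof}

\end{document}
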